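# Fourier–Mukai partners of a K3 surface of Picard number one via a hyperbolic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of the FM partners of a K3 surface of Picard number 1, with two applications. A partner is determined by the two coordinates of one vector in a hyperbolic plane.

## Introduction

The subject of this note is the set $FM(X)$ of Fourier–Mukai (FM) partners of a complex projective K3 surface $X$ with $NS(X)=\mathbf ZH$ and $H^2=2n$. Hosono, Lian, Oguiso and Yau [HLOY1] and, independently, Stellari [St1] showed that it consists of the moduli spaces $M_H((r,H,s))$, one for each unordered factorization $n=rs$ into coprime factors. We reprove this (Theorem 2.1) and then deduce Oguiso's count of the partners (Corollary 3.1). The same method gives a primitivity statement for arbitrary Picard number (Proposition 4.1).

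Both original proofs start from Oguiso's count [Og], a special case of the counting formula of [HLOY2]. They then separate the moduli spaces by congruence arguments. Nikulin [Ni, §3], who also treats non-coprime $r,s$ on a general $X$, computes the gluing of the Néron–Severi and transcendental lattices as a residue class and recovers $r,s$ from it prime by prime. Ma [Ma, §5] uses the cusps of the Fricke modular curve.

We split the transcendental lattice as $\mathbf Zt\oplus K$ with $K$ unimodular. In the cohomology of *any* partner, the orthogonal complement of $K$ is a hyperbolic plane containing $t$. The two coordinates of $t$ form a coprime factorization of $n$, which is a complete invariant of the partner. A single linear identity, (2.2), evaluates this invariant on $M_H((r,H,s))$. This shows at once that the list is complete and has no repetitions. No counting formula, discriminant form or congruence is needed, nor the surjectivity of the period map.

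The individual ingredients have precedents. The coordinates $H=e+nf$ are standard and appear in [St1]. The last remark of that paper also lists primitive vectors of a hyperbolic plane by coprime factorizations, for a different purpose. The period of $M_H((r,H,s))$ was studied by Mukai [Mu2] and in [St2], [Ni]. We recall calculations akin to (2.2) from [Mu2] and [St2], though we have not compared formulas, and we claim no priority for that identity. What we offer is the invariant, defined for all partners at once, and the resulting proof.

Section 1 states the three geometric theorems we quote and proves the standard lattice facts we need. Section 2 contains the proof of the theorem. Sections 3 and 4 contain the applications.

## §1. A review of periods and FM partners

All varieties are smooth and projective over $\mathbf C$. We write $FM(X)$ for the set of isomorphism classes of varieties whose bounded derived category of coherent sheaves is equivalent to that of $X$.

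Let $X$ be a K3 surface and $\omega_X$ a nonzero holomorphic 2-form. The lattice $H^2(X,\mathbf Z)\simeq U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ is even and unimodular of signature $(3,19)$. Here $U$ is the hyperbolic plane. We have
$$NS(X)=H^2(X,\mathbf Z)\cap\omega_X^\perp,\qquad T(X)=NS(X)^\perp .$$
Since $NS(X)$ is nondegenerate, no nonzero element of $T(X)$ is orthogonal to $\omega_X$. The Mukai lattice $\tilde H(X,\mathbf Z)=H^0\oplus H^2\oplus H^4$ has the pairing
$$(a,x,b)\cdot(a',x',b')=x\cdot x'-ab'-a'b .$$
A *Hodge isometry* is an isometry matching the lines $\mathbf C\omega$. We write $M_H(v)$ for the moduli space of $H$-stable sheaves with Mukai vector $v$.

The following three theorems are the foundations of the subject, and the earlier proofs use them as well.

**Theorem 1.1** ([Or]; see [Hu1, Ch. 10]). *If $X$ is a K3 surface and $Y\in FM(X)$, then $Y$ is a K3 surface and there is a Hodge isometry $T(X)\simeq T(Y)$.*

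**Theorem 1.2** ([Mu1], [Or]; see [Hu1, Ch. 10]). *Let $H$ be ample on a K3 surface $X$, and let $r,s$ be coprime positive integers with $H^2=2rs$. Put $v=(r,H,s)$. Then $M=M_H(v)$ is a K3 surface in $FM(X)$, and there is a Hodge isometry $\Phi:\tilde H(X,\mathbf Z)\simeq\tilde H(M,\mathbf Z)$ with $\Phi(v)=(0,0,1)$.*

The transcendental lattice is the orthogonal complement in $\tilde H$ of $\tilde H\cap\omega^\perp$, so $\Phi$ maps $T(X)$ onto $T(M)$. Also $\Phi(v^\perp)$ consists of the vectors $(0,x,b)$. Composing $\Phi$ with $(0,x,b)\mapsto x$, we obtain a homomorphism
$$\pi:v^\perp\longrightarrow H^2(M,\mathbf Z).\tag{1.1}$$
It preserves the pairings, kills $v$, and restricts to a Hodge isometry $T(X)\simeq T(M)$.

**Theorem 1.3** (Torelli theorem, [PS]; see [Hu2, Ch. 7]). *Two K3 surfaces with Hodge isometric second cohomology lattices are isomorphic.*

We call $(e,f)$ a *hyperbolic pair* if $e^2=f^2=0$ and $e\cdot f=1$. The next lemma is well known (see [Hu2, Ch. 14] for (1) and (2), and [Og, Lemma 4.1] for (3)). We prove it for completeness.

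**Lemma 1.4.**

1. *An even unimodular lattice of signature $(1,1)$ has a hyperbolic pair $(e,f)$ as a basis. Its only hyperbolic pairs are $\pm(e,f)$ and $\pm(f,e)$.*
2. *If $H\in H^2(X,\mathbf Z)$ is primitive and $H^2=2n$, then $H=e+nf$ for some hyperbolic pair $(e,f)$.*
3. *If $T(X)$ has odd rank, its only Hodge isometries are $\pm1$.*

*Proof of (1).* The binary form $x^2/2$ has discriminant $1$, a square, so there is a primitive isotropic vector $e$. Choose $z$ with $e\cdot z=1$ and put $f=z-(z^2/2)e$. The span of $e,f$ is unimodular, so it is the whole lattice. The last claim follows from $(ae+bf)^2=2ab$. ∎

*Proof of (2).* View a summand $U\oplus U$ as the integral $2\times2$ matrices with the form $2\det$. Elementary row and column operations are isometries, so we may assume that the component of $H$ in this summand is diagonal. The antidiagonal matrices then form a hyperbolic plane $U'\perp H$. By unimodularity there is $z\perp U'$ with $z\cdot H=1$. Choose $w\in U'$ with $w^2=-z^2$, and put $f=z+w$ and $e=H-nf$. ∎

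*Proof of (3).* Let $g$ be a Hodge isometry. Replacing $g$ by $-g$ if necessary, assume $\det g=1$. An isometry of determinant $1$ in odd dimension has eigenvalue $1$, so $g$ fixes some nonzero $x\in T(X)$. As $x\cdot\omega_X\ne0$, we get $g\omega_X=\omega_X$. Thus $gy-y$ is orthogonal to $\omega_X$ for every $y\in T(X)$, and so $g=1$. ∎

## §2. The set $FM(X)$ when $\rho(X)=1$

**Theorem 2.1.** *Let $X$ be a K3 surface with $NS(X)=\mathbf ZH$, where $H$ is ample and $H^2=2n$. Then*
$$FM(X)=\{\,M_H((r,H,s))\mid rs=n,\ \gcd(r,s)=1,\ r\ge s>0\,\}.$$
*Moreover, for two factorizations $n=rs=r's'$ into coprime positive integers, $M_H((r,H,s))\simeq M_H((r',H,s'))$ if and only if $\{r,s\}=\{r',s'\}$.*

*Proof.* By Lemma 1.4(2), fix a hyperbolic pair $(e,f)$ with $H=e+nf$. Let $K$ be its orthogonal complement in $H^2(X,\mathbf Z)$. Then $K$ is unimodular of signature $(2,18)$, and
$$T(X)=H^\perp=\mathbf Zt\oplus K,\qquad t=e-nf,\qquad t^2=-2n.\tag{2.1}$$

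Let $r,s$ be positive integers. We say that $Y\in FM(X)$ has *type* $\{r,s\}$ if there are a Hodge isometry $\varphi:T(X)\simeq T(Y)$ and a hyperbolic pair $(e',f')$ in $H^2(Y,\mathbf Z)$, orthogonal to $\varphi(K)$, such that
$$\varphi(t)=re'-sf'.$$
The order of $r,s$ does not matter, since we may replace $(e',f')$ by $(-f',-e')$.

Each $M_H((r,H,s))$ in the statement lies in $FM(X)$ by Theorem 1.2. The theorem is therefore a consequence of the following proposition.

**Proposition 2.2.**

1. *Every $Y\in FM(X)$ has exactly one type $\{r,s\}$, and it satisfies $rs=n$ and $\gcd(r,s)=1$.*
2. *Two partners of the same type are isomorphic.*
3. *If $r,s$ are coprime positive integers with $rs=n$, then $M_H((r,H,s))$ has type $\{r,s\}$.*

*Proof of (1).* Take $\varphi$ as in Theorem 1.1. Since $K$ is unimodular,
$$H^2(Y,\mathbf Z)=U_Y\oplus\varphi(K),\qquad U_Y:=\varphi(K)^\perp,$$
and $U_Y$ is even and unimodular of signature $(1,1)$. By Lemma 1.4(1) it has a hyperbolic pair $(e',f')$ as a basis. The vector $\varphi(t)\in U_Y$ has square $-2n$. It is primitive because $T(Y)$ is a primitive sublattice. Hence $\varphi(t)=re'-sf'$ with $rs=n$ and $\gcd(r,s)=1$. Changing the signs of both $e'$ and $f'$ if necessary, we have $r,s>0$.

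By Lemma 1.4(3), $\varphi$ is unique up to sign. So $U_Y$ does not depend on $\varphi$, and by Lemma 1.4(1) the vectors $e',f'$ are unique up to sign and order. Thus $\{r,s\}=\{|\varphi(t)\cdot f'|,\,|\varphi(t)\cdot e'|\}$ depends only on $Y$. ∎

*Proof of (2).* For $i=1,2$, let $\varphi_i(t)=re_i-sf_i$ exhibit the type of $Y_i$. Then $H^2(Y_i,\mathbf Z)=(\mathbf Ze_i+\mathbf Zf_i)\oplus\varphi_i(K)$. Define an isometry $g:H^2(Y_1,\mathbf Z)\simeq H^2(Y_2,\mathbf Z)$ by
$$e_1\mapsto e_2,\qquad f_1\mapsto f_2,\qquad \varphi_1(x)\mapsto\varphi_2(x)\quad(x\in K).$$
It sends $\varphi_1(t)$ to $\varphi_2(t)$, so $g\varphi_1=\varphi_2$ on all of $T(X)$. Hence $g$ is a Hodge isometry, and $Y_1\simeq Y_2$ by Theorem 1.3. ∎

*Proof of (3).* In $\tilde H(X,\mathbf Z)$ put
$$v=(r,\ e+rsf,\ s),\qquad E=(-1,\,-sf,\,0),\qquad F=(0,\,rf,\,1).$$
Then $(E,F)$ is a hyperbolic pair orthogonal to $K$. It lies in $v^\perp$, since $E\cdot v=-s+s=0$ and $F\cdot v=r-r=0$. Moreover,
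$$v+rE-sF=(0,\ e-rsf,\ 0)=t.\tag{2.2}$$
Apply the map $\pi$ of (1.1) and put $\varphi=\pi|_{T(X)}$. We find that $(\pi(E),\pi(F))$ is a hyperbolic pair orthogonal to $\varphi(K)$, and that $\varphi(t)=r\,\pi(E)-s\,\pi(F)$. ∎

This completes the proof of Theorem 2.1. ∎

## §3. First application: the number of partners

Oguiso's formula, the starting point of [HLOY1] and [St1], now follows from the theorem.

**Corollary 3.1** ([Og, Proposition 1.10]). *Let $X$ be as in Theorem 2.1, and let $\tau(n)$ be the number of distinct primes dividing $n$. Then $|FM(X)|=2^{\tau(n)-1}$ if $n>1$, and $|FM(X)|=1$ if $n=1$.*

*Proof.* An ordered coprime factorization $n=rs$ is determined by the set of primes dividing $r$, so there are $2^{\tau(n)}$ of them. For $n>1$ we always have $r\ne s$. ∎

By (2.1), $X$ itself has type $\{n,1\}$, so $X\simeq M_H((n,H,1))$.

## §4. Second application: primitive Mukai vectors

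In this section the Picard number is arbitrary. In [HLOY1, §4], the Néron–Severi component of a Mukai vector is made primitive by deforming to Picard number 1. An identity like (2.2) does this directly. The resulting isomorphism is known; it is called $\nu(p,q)$ in [Ni, §3].

**Proposition 4.1.** *Let $H$ be a primitive ample class on a K3 surface $X$, with $H^2=2n$. Let $a,b,m$ be positive integers with $\gcd(a,b)=1$ and $ab=m^2n$. Put $p=\gcd(a,m)$, $q=\gcd(b,m)$, $r=a/p^2$ and $s=b/q^2$. Then $r,s$ are coprime integers with $rs=n$, and*
$$M_H((a,mH,b))\simeq M_H((r,H,s)).$$

*Proof.* Since $a,b$ are coprime and $m^2\mid ab$, we have $m=pq$, $p^2\mid a$ and $q^2\mid b$. This gives the first assertion.

Define $e,f,t,K$ as in Section 2. We still have $H^\perp=\mathbf Zt\oplus K$, so $\omega_X=\lambda t+\kappa$ with $\lambda\in\mathbf C$ and $\kappa\in K\otimes\mathbf C$. Choose integers $k,l$ with $kpr+lqs=1$, and put $v=(p^2r,\ pqH,\ q^2s)$ and
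$$E=(-lps,\ \ kp\,e-lqs^2f,\ \ kqs),\qquad F=(-lpr,\ \ -lq\,e+kpr^2f,\ \ kqr).$$
These two vectors are orthogonal to $K$, and expanding gives
$$E^2=F^2=E\cdot v=F\cdot v=0,\qquad E\cdot F=(kpr+lqs)^2=1,\qquad rE-sF=t .$$

Apply Theorem 1.2 to the ample class $mH$, which defines the same stability as $H$. The lattice $(\mathbf ZE+\mathbf ZF)\oplus K\subset v^\perp$ is unimodular of rank 22, so $\pi$ maps it isometrically onto $H^2(M_H(v),\mathbf Z)$. The period there is the image of $\omega_X=\lambda(rE-sF)+\kappa$.

This Hodge structure depends only on $r$ and $s$. It is therefore the same as in the case $p=q=1$, and Theorem 1.3 gives the isomorphism. ∎
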